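\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

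\title{Complete expansions of weighted Bergman kernels on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every compact polarised K\"ahler orbifold, whatever its stabiliser groups, one fixed finite weighted sum of Bergman kernels has a global $C^\infty$ asymptotic expansion to all orders. We determine the Chern characters of all such sums and, in the cyclic case, find the exact condition on the constants of Ross and Thomas.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact complex orbifold of dimension $n$. Let $L$ be a line bundle on $X$ with a hermitian metric $h$ of curvature $-2\pi\sqrt{-1}\,\omega$, where $\omega$ is a K\"ahler form. To a hermitian vector bundle $E$ we attach the Bergman kernel
\[ B_k(E)=\sum_\alpha |s_\alpha|^2, \]
where $\{s_\alpha\}$ is an $L^2$-orthonormal basis of $H^0(L^k\otimes E)$. We write $B_k$ when $E$ is trivial. A sequence of functions has a \emph{$C^r$-expansion of order $N$} if it equals $b_0k^n+\dots+b_Nk^{n-N}+O(k^{n-N-1})$ in $C^r(X)$ for some smooth functions $b_j$. It has a \emph{complete expansion} if this holds for all $N$ and $r$. When $X$ is a manifold there is a complete expansion \cite{Tian,Zel,Cat,Lu,Wang}
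\begin{equation}\label{eq:manifold}
B_k(E)\sim\sum_{j\ge0}b_j(E)k^{n-j},\qquad b_0=\rk E,\quad b_1=\tfrac12\rk(E)\Scal(\omega)+\tr_\omega c_1(E),
\end{equation}
where $c_1(E)$ is the first Chern form. Each $b_j(E)$ is given by a universal local formula, so it is defined on an orbifold too. There, however, \eqref{eq:manifold} breaks down near the orbifold locus \cite{DLM}.

Ross and Thomas \cite{RT} repaired this to finite order when $L$ is \emph{orbi-ample}, meaning that each stabiliser acts faithfully on the fibre of $L$ and so is cyclic. Let $m$ be the least common multiple of the orders of the stabilisers, and take positive constants $c_i$. They proved that $\sum c_iB_{k+i}$ has a $C^r$-expansion of order $N$ if $P(z)=\sum c_iz^i$ vanishes to order $N+r+1$ at the nontrivial $m$th roots of unity. Dai, Liu and Ma \cite{DLM2} improved $C^r$ to $C^{2r}$. Recently Kim and Ross \cite{KR} proved an analogue for abelian stabilisers of rank at most two, using symmetric powers of a rank two bundle and vanishing of order $5(N+r+1)$. All of these results restrict the stabilisers, and in all of them the sum must be lengthened as $N$ and $r$ grow. Complete expansions are known in the cyclic case for sums $\sum_j\tau(j/k)B_j$, whose length grows with $k$ \cite{HHL,PS}.

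Our aim is a complete expansion for one fixed finite sum, on any orbifold. The idea can be seen on $\C/(\ZZ/2)$, with $h=e^{-|z|^2}$ and the nontrivial action on $L$. Here
\[ B_k=k+(-1)^kke^{-2k|z|^2}. \]
In $B_k+B_{k+1}$ the oscillating terms cancel only to leading order, because passing from $k$ to $k+1$ changes the curvature as well as the sign. Suppose instead that the extra factor of $L$ is given its \emph{flat} metric. The second kernel becomes $k-(-1)^kke^{-2k|z|^2}$, and the sum is exactly $2k$. In general no metric on $L$ is flat along the whole orbifold locus, so we allow several metrics at once.

\begin{defn}
A \emph{weight} is a finite formal sum $\w=\sum c_aE_a$ of hermitian vector bundles on $X$ with real coefficients. It is \emph{positive} if every $c_a>0$. Its Bergman kernel is $B_k(\w)=\sum c_aB_k(E_a)$. The weight is \emph{complete} if $B_k(\w)$ has a complete expansion for every positively curved metric $h$ on $L$. A \emph{refinement} of $\w$ is obtained by replacing each term $c_aE_a$ by a finite sum $\sum_jc_{aj}(E_a,H_{aj})$, where the $H_{aj}$ are metrics on $E_a$ and $\sum_jc_{aj}=c_a$.
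\end{defn}

Weights form a commutative ring under tensor product, and we extend $\rk$ and $b_j$ to them linearly. The orbifold Chern character of a weight has two parts \cite{Kaw}. One is the usual class $\ch(\w)$ on $X$. The other, $\ch_\Sigma(\w)$, is a cohomology class on the twisted sectors. On the fixed locus of an element $g\ne1$ in a chart it is represented by $\sum c_a\tr\big(g\exp\frac{\sqrt{-1}}{2\pi}F^a\big)$, where $F^a$ is the curvature of $E_a$.

\begin{thm}\label{thm:main}
Let $X$ be a compact orbifold, with arbitrary stabiliser groups, and let $L$ be a positive line bundle on $X$.
\begin{enumerate}
\item There is a hermitian vector bundle $E$, depending only on $X$, such that for every $h$ there is a complete expansion
\[ \frac1{\rk E}B_k(E)\sim k^n+\tfrac12\Scal(\omega)k^{n-1}+\cdots. \]
\item There is a weight $\e$ with rational coefficients, depending only on $X$, which restores the whole of the manifold expansion. That is, for every $h$ and every hermitian vector bundle $V$ there is a complete expansion
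\[ B_k(\e V)\sim\sum_{j\ge0}b_j(V)k^{n-j}. \]
\item A weight $\xi$ has the same orbifold Chern character as some complete weight if and only if $\ch_\Sigma(\xi)=0$. If also $\rk\xi>0$, the complete weight can be taken to be positive.
\end{enumerate}
\end{thm}

In the setting of \cite{RT} we can keep both the bundles $L^i$ and the constants $c_i$. For a root of unity $\lambda\neq1$, let $X_\lambda$ be the set of points whose stabiliser contains an element acting on $L$ as $\lambda$.

\begin{thm}\label{thm:cyclic}
Let $L$ be orbi-ample, and let $P(z)=\sum c_iz^i$ be a nonzero polynomial with $c_i\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $P$ vanishes to order at least $\dim X_\lambda+1$ at each $\lambda\ne1$ for which $X_\lambda$ is nonempty.
\item[(b)] The weight $\sum c_iL^i$ has a positive complete refinement.
\item[(c)] For some $h$ and some refinement $\w$ of $\sum c_iL^i$, the kernel $B_k(\w)$ has a $C^0$-expansion of order $n$.
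\end{enumerate}
Given $h$, the refinement in \textup{(b)} can be chosen so that
\[ b_0=\sum_ic_i\qquad\text{and}\qquad b_1=\sum_ic_i\big(ni+\tfrac12\Scal(\omega)\big). \]
\end{thm}

Thus if the orbifold locus has dimension $d$, the single polynomial $(1+z+\dots+z^{m-1})^{d+1}$ serves for every $N$ and $r$, with the same $b_0$ and $b_1$ as in \cite{RT}.

Theorem \ref{thm:cyclic} changes the metrics, and Theorem \ref{thm:main}(3) changes the bundles as well. Neither change can be avoided.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Let $L$ and $P$ be as in Theorem \ref{thm:cyclic}, and suppose $X$ is not a manifold. Let $q$ be the least order of vanishing of $P$ at a root of unity $\lambda\ne1$ with $X_\lambda\neq\emptyset$. Then $\sum c_iB_{k+i}$ has a $C^r$-expansion of order $N$ if and only if $q\ge N+1+r/2$. In particular it never has a complete expansion.
\item There is a polarised orbifold with stabilisers of order at most two, and a positive sum $\xi$ of line bundles on it, such that $\ch_\Sigma(\xi)=0$ but no refinement of $\xi$ is complete.
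\end{enumerate}
\end{thm}

The ``if'' in (1) is essentially the theorem of \cite{DLM2}. The ``only if'' extends the necessity argument of \cite[section 3]{RT}, which concerns $r=0$.

\begin{rmk}
The complete weights we construct stay complete when multiplied by any hermitian bundle $V$. Taking $V$ to be the trivial line bundle with a nontrivial metric allows arbitrary volume forms. The same proofs give complete expansions of the $\End(V)$-valued kernels obtained by taking the trace over the $E_a$ only. Since Theorem \ref{thm:main}(2) is linear in $V$, it also applies to $V=\sum c_iL^i$. It then recovers all the coefficients of \cite{RT}, at the price of negative constants.
\end{rmk}

The analysis we need is taken from \cite{BBS,DLM} and is recalled in Section \ref{sec:bergman}. In Section \ref{sec:local} we split the kernel into one term for each element of the stabiliser, as in \cite{DLM,RT}. A flat factor simply multiplies each term by a character. In Section \ref{sec:global} we build global weights in which enough factors are flat near every point. Section \ref{sec:necessity} contains the converse statements.

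\subsection*{Interpretation using random bits}
The refinement in Theorem \ref{thm:cyclic} can be pictured as follows when $m=2$. Take $\deg P$ metrics on $L$ whose curvatures are concentrated near divisors in general position. Choose $i$ with probability proportional to $c_i$, and tensor together $i$ of these metrics at random. An observer at a point of the $d$-dimensional orbifold locus is near at most $d$ divisors, and so sees at most $d$ of the choices. The singular terms cancel if what the observer sees is independent of the parity of $i$, and the two parities are equally likely. This is a condition on the moments of $i$ of order at most $d$, and it is condition (a). The underlying identity is the symmetrisation of Minsky and Papert \cite{MP}, which is used in the same way in secret sharing \cite{BMTW}.

\medskip\noindent\textbf{Conventions:} Orbifolds are connected and effective, and may have orbifold structure in codimension one. Bundles are holomorphic orbifold bundles, and smoothness is understood upstairs in charts. A chart \emph{centred at} $x_0$ is a ball $U\subset\C^n$ on which the stabiliser $G$ of $x_0$ acts unitarily. We shrink $U$ freely, and write $U^g$ for the fixed locus of $g\in G$. On such a chart we always use equivariant holomorphic trivialisations $E|_U\cong U\times E_{x_0}$, which exist by averaging. The notation $O(k^{-\infty})$ means $O(k^{-J})$ in $C^r$ for all $J$ and $r$. By Baily's theorem \cite{Baily}, the underlying space of $X$ is projective and $L^m$ descends to an ample line bundle on it.

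\section{Bergman kernels}\label{sec:bergman}

The function $B_k(E)$ is the trace of the endomorphism $\Pi_k(E)=\sum_\alpha\langle\,\cdot\,,s_\alpha\rangle s_\alpha$ of $E$. In local frames write $h=e^{-\phi}$, so that $\omega=\frac{\sqrt{-1}}{2\pi}\del\dbar\phi$, and write the metric on $E$ as $|u|^2=u^*Hu$. Then
\[ \Pi_k(E)(x)=K_k(x,x)H(x)e^{-k\phi(x)},\qquad K_k(x,x')=\sum_\alpha s_\alpha(x)s_\alpha(x')^*. \]

A function of $(x,x')$ is \emph{almost sesqui-holomorphic} if its $\dbar_x$ and $\del_{x'}$ derivatives vanish to infinite order on the diagonal. Its Taylor series along the diagonal is then determined by its values there. Fix such a function $\psi$ with $\psi(x,x)=\phi(x)$. Near the diagonal, for some $\delta>0$,
\begin{equation}\label{eq:psi}
2\Re\psi(x,x')\le\phi(x)+\phi(x')-\delta|x-x'|^2.
\end{equation}

\begin{thm}[Berman--Berndtsson--Sj\"ostrand; Dai--Liu--Ma]\label{thm:BBS}
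Suppose $X$ is a compact manifold. Near any point there are almost sesqui-holomorphic matrix functions $a_j$ such that $K_k^J=e^{k\psi}\sum_{j<J}a_jk^{n-j}$ has the following properties.
\begin{enumerate}
\item[(a)] The derivatives of $K_k-K_k^J$ of order at most $r$ are $O(k^{n-J+r})e^{k(\phi(x)+\phi(x'))/2}$.
\item[(b)] If $u$ is a local holomorphic section and $\chi$ is a cutoff function equal to $1$ near $x'$, then
\[ u(x')^*=\int\chi\,u^*HK_k^J(\,\cdot\,,x')e^{-k\phi}\frac{\omega^n}{n!}+O(k^{n-J})e^{k\phi(x')/2}\|u\|_{L^2}. \]
\item[(c)] The endomorphisms $\bb_j(\phi,H)=a_j(x,x)H(x)$ are universal polynomials in the curvatures of $\omega$ and $H$ and their covariant derivatives, with $\bb_0=1$ and $\tr\bb_j=b_j(E)$. The expansion $\Pi_k(E)\sim\sum\bb_jk^{n-j}$ is uniform over compact smooth families of metrics.
\end{enumerate}
\end{thm}

For (a) and (b) see \cite[section 2.5, proposition 2.7 and theorem 3.1]{BBS}, and for (c) see \cite[theorems 1.1 and 1.3]{DLM}. Replacing $L$ by $L^p$ shows that $\bb_j(p\phi,H)=p^{-j}\bb_j(\phi,H)$.

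The only analytic fact we need about orbifolds is that the kernel is asymptotically local.

\begin{thm}[Dai--Liu--Ma]\label{thm:locality}
Suppose two compact orbifolds, each with data $(L,h,E)$ as above, contain open sets on which the data are isomorphic. Then the two kernels $\Pi_k(E)$ differ by $O(k^{-\infty})$ on compact subsets of these open sets.
\end{thm}

This is the localisation, by the spectral gap and finite propagation speed, in the proof of \cite[theorem 1.4]{DLM}. See also \cite[section 5.4]{MM}.

\section{Local expansion}\label{sec:local}

Fix a chart centred at $x_0$. Let $\lambda_g$ be the scalar by which $g\in G$ acts on $L_{x_0}$, and write $g$ also for its action on $E_{x_0}$.

We extend the data near $0$ equivariantly to $\PP^n\supset\C^n$. Choose an integer $A$ and a constant $C$ so that $A\log(1+|x|^2)-C$ is less than $\phi$ near $0$ and greater than $\phi$ near $\del U$. The regularised maximum of the two functions defines an invariant positively curved metric on $\OO(A)$, which we linearise so that $g$ acts over $0$ by $\lambda_g$. Extend $E$ as $\PP^n\times E_{x_0}$, patching $H$ to a constant metric with an invariant cutoff function. We call this the \emph{model}, and from now on $K_k$ denotes its kernel. Set
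\[ B_k^g(E)(x)=\lambda_g^k\tr\big(gK_k(g^{-1}x,x)H(x)\big)e^{-k\phi(x)},\qquad \theta_g(x)=\psi(g^{-1}x,x)-\phi(x). \]

\begin{prop}\label{prop:split}
Near $0$ we have $B_k(E)=\sum_{g\in G}B_k^g(E)+O(k^{-\infty})$, and in $C^r$,
\begin{equation}\label{eq:gterm}
B_k^g(E)=\lambda_g^ke^{k\theta_g}\sum_{j<J}t_{g,j}(E)k^{n-j}+O(k^{n-J+r}),
\end{equation}
where $t_{g,j}(E)(x)=\tr\big(g\,a_j(g^{-1}x,x)H(x)\big)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:locality} we may replace $X$ by $\PP^n/G$. The projection onto invariant holomorphic sections has kernel $|G|^{-1}\sum_g\lambda_g^k\,gK_k(g^{-1}x,x')$. The factor $|G|^{-1}$ disappears on the quotient, where integrals are divided by $|G|$. This gives the first statement, and the second is Theorem \ref{thm:BBS}(a).
\end{proof}

Given $g$, write $x=(y,z)$, with $y$ in the fixed subspace of $g$ and $z$ in its orthogonal complement. Let $\langle\ ,\ \rangle_y$ be the complex Hessian of $\phi$ at $(y,0)$.

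\begin{lem}\label{lem:phase}
We have $\theta_g=\langle g^{-1}z-z,z\rangle_y+O(|z|^3)$, and $\Re\theta_g\le-\delta'|z|^2$ for some $\delta'>0$. In particular,
\[ k\theta_g(Z/\sqrt k)\longrightarrow w_g(Z):=\langle g^{-1}Z-Z,Z\rangle_0\quad\text{in }C^\infty_{\mathrm{loc}}(\C^n). \]
The functions $e^{w_g}$, $g\in G$, are linearly independent over the polynomials in $Z,\bar Z$.
\end{lem}

\begin{proof}
The Taylor series in $z,\bar z$ of $\psi(g^{-1}x,x)$ is obtained from that of $\phi$ by replacing $z$ with $g^{-1}z$ and leaving $\bar z$ alone. Since $\phi$ is invariant, this changes only the terms involving both $z$ and $\bar z$. That gives the formula, and the inequality follows from \eqref{eq:psi}. The $w_g$ are distinct, so on a generic real line through $0$ the $e^{w_g}$ restrict to functions $e^{ct^2}$ with distinct $c\in\C$. These are independent over $\C[t]$.
\end{proof}

By the lemma, $e^{k\theta_g}$ times a function vanishing to infinite order along $U^g$ is $O(k^{-\infty})$. So modulo $O(k^{-\infty})$, the term $B_k^g(E)$ depends only on the data near $U^g$, and not on the model. We extend $B_k^g$ and $t_{g,j}$ linearly to weights.

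\begin{cor}\label{cor:criterion}
The kernel $B_k(\w)$ has a complete expansion if and only if $\sum_{g\ne1}B_k^g(\w)=O(k^{-\infty})$ near the centre of every chart. In that case its coefficients are the $b_j(\w)$.
\end{cor}

\begin{proof}
The term $g=1$ has a complete expansion with coefficients $b_j(\w)$. The other terms decay faster than any power of $k$ at each point with trivial stabiliser. Such points are dense, so no other coefficients are possible. The result follows by compactness.
\end{proof}

\begin{lem}\label{lem:flat}
If the hermitian bundle $V$ is flat near $x_0$, then for any weight $\w$,
\[ B_k^g(V\w)=\tr(g|V_{x_0})\,B_k^g(\w)+O(k^{-\infty})\quad\text{near }0. \]
\end{lem}

\begin{proof}
A parallel frame gives an equivariant holomorphic trivialisation of $V$ in which the metric is the identity matrix. Use this constant metric on the model. The kernel of $V\otimes E$ is then $1_V\otimes K_k$, where $K_k$ is the kernel of $E$.
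\end{proof}

\section{Global expansion}\label{sec:global}

\subsection*{Arbitrary stabilisers}
The principle of \cite{RT} is to use all characters of the stabiliser equally. For a general group this asks for the regular representation. Bundles with such fibres are familiar in equivariant $K$-theory \cite{LO}, and the classical Steinberg character provides a holomorphic one.

\begin{lem}\label{lem:regular}
There is a bundle $R$ on $X$ with $\tr(g|R_x)=0$ for every $x$ and every $g\ne1$ in the stabiliser of $x$.
\end{lem}

\begin{proof}
Apply the Schur functor of the partition $(m-1)\cdot(n,n-1,\dots,0)$ to $TX\oplus\OO$. If $g$ has eigenvalues $z_0,\dots,z_n$ on $T_xX\oplus\C$, then Weyl's formula gives
\[ \tr(g|R_x)=\prod_{i<j}\big(z_i^{m-1}+z_i^{m-2}z_j+\dots+z_j^{m-1}\big). \]
The $z_i$ are $m$th roots of unity. One of them is $1$, and if $g\ne1$ then another is not. The corresponding factor is zero.
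\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Given any two points of $X$, a partition of unity gives a metric on $R$ which is flat on an open set containing both. Since $X\times X$ is compact, there are finitely many hermitian bundles $R_\gamma=(R,H_\gamma)$, flat on open sets $W_\gamma$, such that any two points lie in a common $W_\gamma$. Put $\Gamma(x)=\{\gamma:x\in W_\gamma\}$. Any two of these sets intersect.

Let $e_\gamma=\frac1{\rk R}R_\gamma$. By Lemmas \ref{lem:flat} and \ref{lem:regular}, in a chart centred at $x_0$,
\begin{equation}\label{eq:substitute}
B_k^g(e_\gamma\w)=\delta_{g,1}B_k^g(\w)+O(k^{-\infty})\qquad\text{for all $\gamma\in\Gamma(x_0)$ and all $\w$}.
\end{equation}
Set $\mathsf R=\bigotimes_\gamma R_\gamma$. By Corollary \ref{cor:criterion}, $\mathsf R\w$ is complete for every weight $\w$, and the same holds for the dual $\mathsf R^*$. So $E=\mathsf R\oplus\mathsf R^*$ is complete. Its first Chern form vanishes, so \eqref{eq:manifold} gives (1).

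For (2), let $\Gamma$ run over the finitely many distinct sets $\Gamma(x)$, and define
\[ \e=\prod_\Gamma\Big(1-\prod_{\gamma\in\Gamma}(1-e_\gamma)\Big). \]
By \eqref{eq:substitute}, in computing $B_k^g(\e V)$ near $x_0$ we may replace $e_\gamma$ by $\delta_{g,1}$ for all $\gamma\in\Gamma(x_0)$. If $g\ne1$, the factor with $\Gamma=\Gamma(x_0)$ becomes $0$. If $g=1$, every factor becomes $1$, because every $\Gamma$ meets $\Gamma(x_0)$. Hence $B_k(\e V)=B_k^1(V)+O(k^{-\infty})$ near $x_0$, which gives (2).
\end{proof}

To obtain positive weights in (3) we must replace differences of bundles by actual bundles.

\begin{lem}\label{lem:realise}
If $V$ and $W$ are bundles with $\rk V>\rk W$, then some positive multiple of $\ch(\mathsf R)(\ch V-\ch W)$ is the Chern character of a bundle.
\end{lem}

\begin{proof}
We first make a general observation. Let $A$ and $B$ be bundles such that, for all $x$, each irreducible representation of the stabiliser $G_x$ occurring in $B_x$ occurs at least $n$ more times in $A_x$. Then there is a surjection $A\to B\otimes L^\ell$ whenever $\ell$ is a large multiple of $m$.

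Indeed, the invariant sections of $\Hom(A,B)$ form a coherent sheaf on the underlying projective variety. By Serre's theorem and averaging, for large $\ell$ the global maps $A\to B\otimes L^\ell$ span $\Hom_{G_x}(A_x,B_x\otimes L_x^\ell)$ at every $x$. In this space the non-surjective maps have codimension at least $n+1$. These spaces form a vector bundle over each orbit type stratum of $X$. There are finitely many strata, each of dimension at most $n$, so a general global map is surjective everywhere.

Now choose an integer $t$ with $t\rk V\ge(t+n)\rk W+n$. Each fibre $\mathsf R_x$ is a multiple of the regular representation. So $\mathsf R_x\otimes V_x\cong\mathsf R_x^{\oplus\rk V}$, and likewise for $W$. The observation and its dual give exact sequences of bundles
\begin{gather*}
0\to K\to(\mathsf R\otimes V)^{\oplus t}\to(\mathsf R\otimes W\otimes L^\ell)^{\oplus(t+n)}\to0,\\
0\to\OO^{\oplus t}\to(L^\ell)^{\oplus(t+n)}\to Q\to0.
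\end{gather*}
The bundle $K\oplus(\mathsf R\otimes W\otimes Q)$ has Chern character $t\ch(\mathsf R)(\ch V-\ch W)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}(3)]
Every weight $\mathsf R\w$ is complete. It also has $\ch_\Sigma=0$, since near each point the form representing $\ch_\Sigma(R_\gamma)$ vanishes for some $\gamma$. So it is enough to solve $\ch(\mathsf R\w)=\ch(\xi)$. This is possible because $\ch(\mathsf R)-\rk\mathsf R$ is nilpotent, so that $\ch(\mathsf R)^{-1}$ is a polynomial in $\ch(\mathsf R)$.

If $\rk\xi>0$, choose instead a weight $\eta$ with $\ch(\mathsf R)^2\ch(\eta)=\ch(\xi)$. Having positive rank is an open condition on the coefficients of $\eta$. So $\eta$ is a positive combination of weights of positive rank with integer coefficients. Applying Lemma \ref{lem:realise} to each gives a positive weight $\w$ with $\ch(\w)=\ch(\mathsf R)\ch(\eta)$, as required.
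\end{proof}

\subsection*{Cyclic stabilisers}
For a root of unity $\lambda$ put $M_p(\lambda)=\sum_ic_i\,i^p\lambda^i$. Then $P$ vanishes to order at least $q$ at $\lambda$ if and only if $M_p(\lambda)=0$ for all $p<q$.

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(b)} and the last statement in Theorem \ref{thm:cyclic}]
Let $D=\max(1,\deg P)$. Choose a multiple $\ell$ of $m$ such that $L^\ell$ is very ample on the underlying variety, and take general sections $\sigma_1,\dots,\sigma_D$ of it. At each point of $X_\lambda$ at most $\dim X_\lambda$ of them vanish. By compactness there is an $\epsilon>0$ such that
\[ J(x):=\{\alpha:|\sigma_\alpha(x)|_h\le\epsilon\}\quad\text{satisfies}\quad|J(x)|\le\dim X_\lambda\quad\text{whenever }x\in X_\lambda. \]
Choose smooth functions $f_\alpha$ equal to $\frac1\ell\log|\sigma_\alpha|_h^2$ where $|\sigma_\alpha|_h>\epsilon$. Then $L_\alpha=(L,he^{-f_\alpha})$ is flat near $x$ for all $\alpha\notin J(x)$. For $S\subset\{1,\dots,D\}$ write $L_S=\bigotimes_{\alpha\in S}L_\alpha$, and define
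\[ \w=\sum_Sc_{|S|}\binom D{|S|}^{-1}L_S. \]
After discarding zero terms, this is a positive refinement of $\sum c_iL^i$.

Take a chart centred at $x_0$ and an element $g\ne1$. Put $\lambda=\lambda_g$, $J=J(x_0)$ and $j=|J|$. Then $\lambda\ne1$ and $x_0\in X_\lambda$, so $j\le\dim X_\lambda$. Group the sets $S$ according to $T=S\cap J$, and write $t=|T|$. By Lemma \ref{lem:flat}, modulo $O(k^{-\infty})$,
\[ B_k^g(\w)=\sum_{T\subset J}\lambda^{-t}B_k^g(L_T)\sum_ic_i\lambda^i\binom{D-j}{i-t}\binom Di^{-1}. \]
With $(a)_t=a(a-1)\cdots(a-t+1)$, we have for $0\le i\le D$
\[ \binom{D-j}{i-t}\binom Di^{-1}=\frac{(i)_t\,(D-i)_{j-t}}{(D)_j}. \]
This is a polynomial in $i$ of degree $j\le\dim X_\lambda$, so by (a) each inner sum is zero. The argument applies whichever positively curved metric is used on $L^k$. Hence $\w$ is complete by Corollary \ref{cor:criterion}, and in the same way so is $\w V$ for any $V$.

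Finally take $V=(\OO,e^f)$ with $f=\frac{P'(1)}{DP(1)}\sum_\alpha f_\alpha$. Then $\w V$ is again a positive refinement, and its first Chern form is $P'(1)\omega$. So \eqref{eq:manifold} gives the stated $b_0$ and $b_1$.
\end{proof}

\begin{rmk}
One can also arrange that each power of $L$ appears with only one metric. Let $d$ be the dimension of the orbifold locus. Construct $L_0,\dots,L_d$ as above, so that at least one is flat near each orbifold point. By Lemma \ref{lem:flat}, the weight $\prod_{\alpha=0}^d\sum_{j=0}^{m-1}L_\alpha^{j(m+1)^\alpha}$ is complete. The powers of $L$ occurring in it are distinct.
\end{rmk}

\section{Necessity of the conditions}\label{sec:necessity}

\subsection*{Powers of $L$}
In Theorem \ref{thm:cyclic} the implication (b)$\Rightarrow$(c) is immediate, so one step remains.

\begin{proof}[Proof of \textup{(c)$\Rightarrow$(a)} in Theorem \ref{thm:cyclic}]
Write $B_k[f]=B_k(\OO,e^{-f})$. For a smooth function $u$ we claim that
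\[ \int_XuB_k[f]\frac{\omega^n}{n!}\sim\sum_{\mu^m=1}\mu^kI_\mu(u,f), \]
where each $I_\mu(u,f)$ is a formal Laurent series in $k^{-1/2}$. To see this, use a partition of unity, substitute $z=Z/\sqrt k$ in \eqref{eq:gterm}, and expand by Taylor's formula. Lemma \ref{lem:phase} gives Gaussian bounds for the remainders. The series $I_\mu$ are unique, as one sees by restricting $k$ to residue classes mod $m$.

Fix $\lambda\ne1$ with $X_\lambda\ne\emptyset$. In each chart at most one $g$ has $\lambda_g=\lambda$, and $X_\lambda$ is then the image of $U^g$. So $I_\lambda(u,f)$ is a sum of contributions from the connected components of $X_\lambda$. Each is linear in $u$, and depends only on the germs of $u$ and $f$ along that component. Let $Y$ be a component of dimension $d=\dim X_\lambda$, and let $\chi$ equal $1$ near $Y$ and $0$ near the other components. Then
\[ I_\lambda(\chi,f)+I_\lambda(1-\chi,0)=I_\lambda(1,\chi f). \]
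The right side is independent of $f$, because the integral of $B_k[\chi f]$ is $h^0(L^k)$. Hence $I(k):=I_\lambda(\chi,f)$ is independent of $f$.

The leading Gaussian integral gives $I(k)=Ak^d+\cdots$, where $A$ is a positive multiple of $\det(1-g^{-1})^{-1}$. The determinant is taken on the normal space to $U^g$, and is constant along $Y$. Thus $A\ne0$.

If $\w$ is a refinement of $\sum c_iL^i$, then each term of $B_k(\w)$ is a multiple of some $B_{k+i}[f]$. So the coefficient of $\lambda^k$ in $\int\chi B_k(\w)\,\omega^n/n!$ is $\sum_ic_i\lambda^iI(k+i)$. If $P$ vanishes at $\lambda$ to order exactly $q\le d$, this series has the nonzero leading term
\[ A\binom dqM_q(\lambda)k^{d-q}. \]
But (c) makes the integral a polynomial in $k$ plus $O(k^{-1})$. Hence $q>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
In a chart put $S_g=\sum_ic_iB_{k+i}^g(\OO)$. As in Corollary \ref{cor:criterion}, the expansion exists if and only if $\sum_{g\ne1}S_g=O(k^{n-N-1})$ in $C^r$ near every point. We have
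\[ \del_s^p\big(s^\nu e^{s\theta_g}\big)=s^{\nu-p}Q_{\nu,p}(s\theta_g)e^{s\theta_g}, \]
where $Q_{\nu,p}$ is a monic polynomial of degree $p$. By Lemma \ref{lem:phase}, $\theta_g=O(|z|^2)$, $d\theta_g=O(|z|)$ and $\Re\theta_g\le-\delta'|z|^2$. So this function is $O(s^{\nu-p+r/2})$ in $C^r$. Apply Taylor's formula about $s=k$ to each term of \eqref{eq:gterm}, and use $M_p(\lambda_g)=0$ for $p<q$. For $g\neq1$ and every $r$ we obtain
\[ S_g=\lambda_g^k\frac{M_q(\lambda_g)}{q!}k^{n-q}Q_{n,q}(k\theta_g)e^{k\theta_g}+O(k^{n-q-1+r/2})\quad\text{in }C^r. \]
In particular $S_g=O(k^{n-q+r/2})$, which proves sufficiency.

Now centre the chart at a point of some $X_\lambda$ with $M_q(\lambda)\ne0$, and let $k\to\infty$ through multiples of $m$. Then
\[ k^{q-n}\sum_{g\ne1}S_g(Z/\sqrt k)\longrightarrow\sum_{g\ne1}\frac{M_q(\lambda_g)}{q!}Q_{n,q}(w_g)e^{w_g}\quad\text{in }C^\infty_{\mathrm{loc}}. \]
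By Lemma \ref{lem:phase} the limit is not a polynomial, so it has a nonzero derivative of order $r$. For these $k$, the $C^r$-norm of $\sum_{g\ne1}S_g$ is therefore at least $ck^{n-q+r/2}$ with $c>0$. This proves necessity.
\end{proof}

\subsection*{Arbitrary weights}
The next result shows that for a complete weight even the form representing $\ch_\Sigma$ vanishes. It therefore finishes the proof of Theorem \ref{thm:main}. We use linear coordinates $y_i$ on $U^g$, and write $F_{i\bar j}=\dbar_j(H^{-1}\del_iH)$ for the components of the curvature along $U^g$.

\begin{prop}\label{prop:words}
Let $\w=\sum c_aE_a$ be complete, and let $g\ne1$. Then on $U^g$,
\[ \sum_ac_a\tr\big(g\,\Phi_1^a\cdots\Phi_p^a\big)=0\qquad\text{for all }p\ge0. \]
Here each $\Phi_1,\dots,\Phi_p$ is one of the expressions $F_{i\bar j}$ or $\nabla_lF_{i\bar j}$, and the superscript means that it is evaluated for $E_a$.
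\end{prop}

\begin{proof}
By continuity it is enough to treat a general point of $U^g$, whose stabiliser fixes $U^g$ pointwise. Recentre the chart there. Then $G$ acts only on the coordinates $z$, of which there is at least one. We may assume $H_a(0)=1$.

\smallskip\noindent\emph{Step 1: separating the group elements.} We claim that for every invariant strictly plurisubharmonic germ $\phi$,
\begin{equation}\label{eq:star}
\sum_ac_a\tr\big(g\,\bb_j(\phi,H_a)(0)\big)=0\qquad\text{for all }j.
\end{equation}
Choose a frame of $L$ in which the potential $\phi_0$ of $h$ satisfies $\phi_0(0)=0$ and $\phi_0\ge c|x|^2$. For small $\epsilon>0$ and a large integer $l$, the regularised maximum of $\phi_0$ and $\phi/l+\epsilon$ defines a global positively curved metric on $L$. Near $0$ its potential is $\phi/l+\epsilon$. By the homogeneity of $\bb_j$, we may thus assume that $\phi$ comes from a global metric.

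Suppose that the functions $t_{g',j}(\w)$, for $g'\ne1$ and $j\ge0$, do not all vanish to infinite order at $0$. Let $\nu$ be the least value of $2j+\ord_0t_{g',j}(\w)$. By \eqref{eq:gterm}, as $k\to\infty$ through multiples of $m$,
\[ k^{\nu/2-n}\sum_{g'\ne1}B_k^{g'}(\w)(Z/\sqrt k)\longrightarrow\sum_{g'\ne1}p_{g'}(Z)e^{w_{g'}(Z)}. \]
Here $p_{g'}$ is the sum over $j$ of the Taylor terms of degree $\nu-2j$ of $t_{g',j}(\w)$, so some $p_{g'}$ is nonzero. But the limit is zero by Corollary \ref{cor:criterion}, contradicting Lemma \ref{lem:phase}. Hence $t_{g,j}(\w)(0)=0$, which is \eqref{eq:star}.

The map $(y,z)\mapsto(y,\epsilon z)$ commutes with $G$, and $\phi$ is arbitrary. So \eqref{eq:star} holds for the metrics $H_a(y,\epsilon z)$, and in the limit for $H_a(y,0)$. From now on we use only \eqref{eq:star}, so we may assume that each $H_a$ is independent of $z$.

\smallskip\noindent\emph{Step 2: twisting.} Take $\phi=|x|^2$. We claim that \eqref{eq:star} still holds when every $H_a$ is multiplied by the same positive invariant function $\rho$.

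Work on the model, and fix $J$. Let $\phi_\tau=\phi+\tau\phi_1+\dots+\tau^J\phi_J$, with K\"ahler form $\omega_\tau$, and set
\[ \rho_\tau=e^{-\phi_1-\tau\phi_2-\dots-\tau^{J-1}\phi_J}\,\omega_\tau^n/\omega^n. \]
The coefficient of $\tau^j$ in $\log(\omega_\tau^n/\omega^n)$ involves only $\phi_1,\dots,\phi_j$. So we can choose invariant functions $\phi_1,\dots,\phi_J$ in turn to make $\rho_\tau=\rho+O(\tau^J)$. When $\tau=1/k$, the pairs $(\phi,\rho_\tau H_a)$ and $(\phi_\tau,H_a)$ define the same $L^2$-norm on sections of $L^k\otimes E_a$. Their kernels $\Pi_k$ therefore differ only by the factor $\omega_\tau^n/\omega^n$. Apply \eqref{eq:star} to $\phi_\tau$, and use the uniformity in Theorem \ref{thm:BBS}(c). This gives
\[ \sum_{j<J}k^{-j}\sum_ac_a\tr\big(g\,\bb_j(\phi,\rho H_a)(0)\big)=O(k^{-J}), \]
which proves the claim.

\smallskip\noindent\emph{Step 3: a formula for the coefficients.} We use the standard formal Toeplitz operators on Fock space. To a formal series $f(x,\bar x)$ attach an operator $T_f$ on formal series in $x$ and $\hbar$, by the rule $T_{\bar x^Ix^K}=(\hbar\del)^I\circ x^K$. Then
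\begin{equation}\label{eq:rules}
T_{fx_j}=T_fx_j,\quad T_{\bar x_if}=\hbar\del_iT_f,\quad[\del_i,T_f]=T_{\del_if},\quad[T_f,x_j]=\hbar T_{\dbar_jf}.
\end{equation}
Modulo $\hbar$, the operator $T_f$ is multiplication by the \emph{holomorphic part} $f(x,0)$ of $f$. In particular $T_H$ is invertible for any metric $H$.

For $\phi=|x|^2$ we may take $\psi(x,x')=x\cdot\bar x'$. The Taylor series $\mathsf a$ of $\sum_j\hbar^ja_j(x,0)$ does not involve $\bar x$. Apply Theorem \ref{thm:BBS}(b) at $x'=0$ to $x^I$ times a constant vector, with $\hbar=1/k$. Since
\[ k^n\int\bar x^Ix^Ke^{-k|x|^2}\frac{\omega^n}{n!}=\big((\hbar\del)^Ix^K\big)(0), \]
we find $((\hbar\del)^IT_H\mathsf a)(0)=\delta_{I,0}$ for every $I$. Thus $T_H\mathsf a=1$, and
\[ \sum_j\hbar^j\bb_j(|x|^2,H)(0)=(T_H^{-1}1)(0)\,H(0). \]
Step 2 now says that
\begin{equation}\label{eq:fock}
\sum_ac_a\tr\big(g\,(T_{\rho H_a}^{-1}1)(0)\big)=0.
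\end{equation}

\smallskip\noindent\emph{Step 4: ordered products.} For a polynomial $u(y,\bar y)$ put $\hat u=T_H^{-1}T_{uH}$. For an operator $\mathcal A$ built from $H$, with value $\mathcal A_a$ when $H=H_a$, put
\[ \langle\mathcal A\rangle=\sum_ac_a\tr\big(g\,(\mathcal A_aT_{H_a}^{-1}1)(0)\big). \]
Then $\langle1\rangle=0$ by \eqref{eq:fock}. We claim that $\langle\hat u_1\cdots\hat u_p\rangle=0$ for all $u_1,\dots,u_p$.

Take $\rho=1+\sum_{l=1}^pt_lv_lu_l$ with small $t_l$, where the $u_l$ are real and the $v_l(z,\bar z)$ are real invariant polynomials. As $H$ is independent of $z$, we have $T_{\rho H}=T_H(1+\sum t_lT_{v_l}\hat u_l)$. The coefficient of $t_1\cdots t_p$ in \eqref{eq:fock} gives
\begin{equation}\label{eq:perm}
\sum_{\sigma\in S_p}\big(T_{v_{\sigma(1)}}\cdots T_{v_{\sigma(p)}}1\big)(0)\ \big\langle\hat u_{\sigma(1)}\cdots\hat u_{\sigma(p)}\big\rangle=0.
\end{equation}
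By multilinearity we may allow $u_l$ and $v_l$ to have coefficients in $\C[\hbar^{-1}]$. Then $T_{v_l}$ can be any $G$-invariant holomorphic differential operator in $z$ with polynomial coefficients.

Choose linearly independent invariant polynomials $\pi_1,\dots,\pi_p$ in $z$ with $\pi_p=1$, and put $\pi_0=1$. Any linear map from a finite-dimensional space of polynomials to $\C[z]$ is the restriction of a differential operator with polynomial coefficients. After averaging over $G$, we can therefore arrange that
\[ T_{v_l}\pi_{l'}=\delta_{l,l'}\,\pi_{l-1}\qquad\text{for }1\le l,l'\le p. \]
Only the identity permutation then contributes to \eqref{eq:perm}, and the claim follows.

\smallskip\noindent\emph{Step 5: commutators.} By \eqref{eq:rules}, taking $u=y_j$ and $u=\hbar^{-1}\bar y_i$ gives the operators $y_j$ and
\[ \mathsf D_i=T_H^{-1}\del_iT_H=\del_i+T_H^{-1}T_{\del_iH}. \]
So $\langle\ \rangle$ vanishes on all noncommutative polynomials in the $y_j$ and $\mathsf D_i$ with coefficients in $\C[\hbar^{-1}]$. One such polynomial is
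\[ \mathsf F_{i\bar j}=\hbar^{-1}\big([\mathsf D_i,y_j]-\delta_{ij}\big)=T_H^{-1}T_{\del_i\dbar_jH}-T_H^{-1}T_{\dbar_jH}T_H^{-1}T_{\del_iH}. \]
Modulo $\hbar$, the operators $\mathsf F_{i\bar j}$ and $[\mathsf D_l,\mathsf F_{i\bar j}]$ are multiplication by the holomorphic parts of $F_{i\bar j}$ and $\nabla_lF_{i\bar j}$. Applying $\langle\ \rangle$ to a product of them and setting $\hbar=0$ proves the proposition.
\end{proof}

\subsection*{An example}
The derivatives in Proposition \ref{prop:words} give an obstruction which the Chern character does not detect.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $Y$ be the variety of complete flags in $\C^3$, and let $A_1,A_2,A_3$ be the graded pieces of the tautological flag. Let $X=Y\times(\PP^1/(\ZZ/2))$, with any positive $L$. Let $\kappa$ be the trivial line bundle on which $\ZZ/2$ acts by the sign, and put
\[ \xi=A_1+A_2+A_3+3\kappa. \]
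The fixed locus consists of two copies of $Y$, and on each of them $\ch_\Sigma(\xi)=\ch(\OO^{\oplus3})-3=0$.

Suppose $\xi$ has a complete refinement. Let $F^a$ be the curvatures of its terms, restricted to one copy of $Y$. Let $\varepsilon_a$ be their coefficients, with the sign reversed for the terms coming from $\kappa$. By Proposition \ref{prop:words}, the tensor
\[ \mathcal T(y,y')=\sum_a\varepsilon_aF^a(y)\otimes F^a(y') \]
on $Y\times Y$ vanishes on the diagonal, and so do its first holomorphic derivatives in $y$. The same is true of its average $\mathcal T^{\mathrm{av}}$ over the diagonal action of $SU(3)$.

Use coordinates $(s,t,u)$ for the flag whose line is spanned by $(1,s,u)^T$ and whose plane is the kernel of $(-u-st,t,1)$. The invariant metrics on $A_1,A_2,A_3$ have potentials $-\varphi_1,\ \varphi_1-\varphi_2,\ \varphi_2$, where
\[ \varphi_1=\log(1+|s|^2+|u|^2),\qquad\varphi_2=\log(1+|t|^2+|u+st|^2). \]
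Each $F^a$ is the invariant curvature plus $\del\dbar f_a$ for a global function $f_a$. The average of $f_a$ is constant, so the cross terms drop out of $\mathcal T^{\mathrm{av}}$. Using primes for the second factor, we get $\mathcal T^{\mathrm{av}}=\del\dbar\del'\dbar'(\Psi_0+\Psi)$. Here $\Psi$ is the average of $\sum\varepsilon_af_af_a'$, so it is $SU(3)$-invariant, and
\[ \Psi_0=\varphi_1\varphi_1'+(\varphi_1-\varphi_2)(\varphi_1'-\varphi_2')+\varphi_2\varphi_2'. \]

For a function $f$ near the origin of $Y\times Y$, let $\beta_2$ and $\beta_3$ be the holomorphic parts of the Taylor series of
\[ (\del_{\bar s}\del_{\bar t'}-\del_{\bar t}\del_{\bar s'})f\qquad\text{and}\qquad(\del_{\bar s}\del_{\bar u'}-\del_{\bar u}\del_{\bar s'})f. \]
Let $\mathcal L(f)$ be the coefficient of $st'$ in $\beta_2$ minus the coefficient of $s^2t'$ in $\beta_3$. The vanishing of $\mathcal T^{\mathrm{av}}$ and $\del_s\mathcal T^{\mathrm{av}}$ at the origin gives $\mathcal L(\Psi_0+\Psi)=0$. None of the monomials $s\bar t$, $s^2\bar s$, $s^2\bar u$ occurs in $\varphi_1$ or $\varphi_2$. So $\mathcal L(\Psi_0)$ is the coefficient of $s\bar s\,t'\bar t'$ in $\Psi_0$, which is $-1$. We reach a contradiction by showing that $\mathcal L(\Psi)=0$.

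The elementary matrices $E_{21},-E_{32},E_{31}$ act on $Y$ by the holomorphic vector fields
\[ \zeta_1=\del_s,\qquad\zeta_2=\del_t-s\del_u,\qquad\zeta_3=\del_u, \]
with $[\zeta_1,\zeta_2]=-\zeta_3$ and $[\zeta_1,\zeta_3]=0$. Let $Z_1,Z_2,Z_3$ be the holomorphic vector fields by which the adjoint matrices act diagonally on $Y\times Y$. On each factor,
\[ Z_1=-s^2\del_s+(u+st)\del_t-su\del_u. \]
Invariance of $\Psi$ gives $(\bar\zeta_j+\bar\zeta_j')\Psi=Z_j\Psi$, and hence
\[ (\bar\zeta_1\bar\zeta_j'-\bar\zeta_j\bar\zeta_1')\Psi=Z_1\bar\zeta_j'\Psi-Z_j\bar\zeta_1'\Psi+[\bar\zeta_1',\bar\zeta_j']\Psi. \]
Let $\eta_j$ be the holomorphic part of $\bar\zeta_j'\Psi$. Taking holomorphic parts above, we find for $f=\Psi$ that
\[ \beta_2=Z_1\eta_2-Z_2\eta_1-\eta_3,\qquad\beta_3=Z_1\eta_3-Z_3\eta_1. \]
By invariance under the diagonal torus, $\eta_1$ is a linear combination of $s,s'$ and $\eta_2$ of $t,t'$, while $\eta_3$ is a linear combination of $u,u',st,s't',st',s't$. So $Z_j\eta_1$ and $Z_1\eta_2$ contain no monomial mixing primed and unprimed variables. Let $c$ be the coefficient of $st'$ in $\eta_3$. Then the coefficient of $st'$ in $\beta_2$ and that of $s^2t'$ in $\beta_3$ both equal $-c$. Thus $\mathcal L(\Psi)=0$.
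\end{proof}

\begin{rmk}
This example rules out changing the metrics on the given line bundles. It does not decide whether a sum of copies of $A_1\oplus A_2\oplus A_3\oplus\kappa^{\oplus3}$ could be made complete by a metric in which the summands are not orthogonal. We leave that question open.
\end{rmk}

\end{document}
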